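\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{mathptmx}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{openproblem}[theorem]{Open problem}
\numberwithin{equation}{section}

\title[Biholomorphic maps and generic corners]{Fefferman's extension theorem fails for pseudoconvex domains with real analytic generic corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

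\begin{document}

\begin{abstract}
We give a negative solution to the boundary extension problem for biholomorphic maps between bounded pseudoconvex domains with generic corners. First, we show that a truncated worm domain in $\C^2$ is biholomorphic to one half of a strictly pseudoconvex Reinhardt domain. Both domains have real analytic faces and generic corners, but no biholomorphism between them, in either direction, extends continuously to the closure. Next, we give examples with $C^\infty$ faces which are strictly pseudoconvex outside a single closed annulus. In these examples boundary distances are distorted by any prescribed power other than one. Both results follow from a boundary rigidity theorem, which says that every biholomorphism between such domains asymptotically exchanges the complex normal and the complex tangential direction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
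\tableofcontents

\section{Introduction}\label{sec:intro}

Fefferman's theorem \cite{Fef} is the basic link between the function theory of a domain in $\C^n$ and the geometry of its boundary. It states that a biholomorphism between smoothly bounded strictly pseudoconvex domains extends to a diffeomorphism of the closures. Bell and Ligocka \cite{BL} replaced strict pseudoconvexity by Condition R, the global regularity of the Bergman projection. For bounded domains with smooth real analytic boundary no extra hypothesis is needed, and the map even extends holomorphically past the boundary. This is due to Baouendi and Rothschild \cite{BR} and to Diederich and Forn\ae ss \cite{DF88} for proper maps of pseudoconvex domains, to Diederich and Pinchuk \cite{DP} in $\C^2$, and to Edigarian \cite{Edi} in general.

Many natural domains, beginning with products, have corners. The usual setting for the extension problem is then the class of domains with \emph{generic corners}, whose faces meet transversally in the complex sense (Definition \ref{def:corners}). If all faces are strictly pseudoconvex, biholomorphisms extend continuously by a theorem of Range \cite{Ran}, and Forstneri\v c \cite{For} proved a reflection principle in the real analytic case. Webster \cite{Web} obtained holomorphic extension at real analytic, generic, nondegenerate corners, assuming some initial boundary regularity of the map. Chakrabarti and Verma \cite{CV} proved smooth extension for pseudoconvex domains with generic corners when both domains satisfy Condition R. These results leave the following question open.

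\begin{problem}\label{prob}
Does every biholomorphism between bounded pseudoconvex domains in $\C^n$ with generic corners extend smoothly, or at least continuously, to the closure? Is this true when the faces are real analytic?
\end{problem}

Two counterexamples to related statements are classical. Fridman \cite{Fri} found biholomorphic domains in $\C^2$ with piecewise smooth boundaries for which no biholomorphism extends continuously in either direction. Genericity of the corners, real analyticity and pseudoconvexity are not part of his statement. Barrett \cite{Bar86} found biholomorphic domains with smooth inequivalent boundaries, but these are domains in complex manifolds other than $\C^n$.

The purpose of this paper is to answer both parts of Problem \ref{prob} in the negative, in every dimension $n\ge2$. In $\C^2$ we obtain pairs of biholomorphic bounded pseudoconvex domains with generic corners, such that \emph{every} biholomorphism between them is discontinuous at the boundary, and whose faces are either
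\begin{itemize}
\item[(a)] real analytic, or
\item[(b)] of class $C^\infty$ and strictly pseudoconvex outside one closed annulus.
\end{itemize}
By (a), the extension theorem for real analytic boundaries has no counterpart for generic corners. By (b), Range's theorem does not survive the loss of strict pseudoconvexity along one complex curve. Our domains do have corners, and we make no claim about weakly pseudoconvex domains with smooth boundary.

The construction starts from the worm domains of Diederich and Forn\ae ss \cite{DF77}, in the truncated and unbounded forms studied by Kiselman \cite{Kis} and Barrett \cite{Bar92}. An unbounded worm is a cyclic quotient of the bidisk. One factor of the bidisk is the complex normal direction, and the other covers the annulus in the boundary. Our main observation is that exchanging the two factors produces another worm, and that the two worms can be truncated compatibly so that both have generic corners. Changes of coordinates by imaginary powers are familiar from examples in complex manifolds such as \cite{Bar86}. The point here is that both closures lie in $\C^2$. To pass from one explicit map to all biholomorphisms we use the dilation in the normal variable which Barrett \cite{Bar92} applied to the Bergman projection.

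The paper is arranged as follows. Section \ref{sec:results} states and discusses the counterexamples. Section \ref{sec:model} introduces the unbounded worms and states the general boundary rigidity theorem, which is proved in Section \ref{sec:proof}. In Section \ref{sec:corners} we check that our domains have the required geometry.

\section{Biholomorphisms of domains with generic corners}\label{sec:results}

\subsection{Real analytic faces}

We write $\C^*=\C\setminus\{0\}$, and $\delta_D$ for the Euclidean distance to the boundary of a domain $D$. The \emph{cluster set} of a map $G$ on $D$ at $p\in\partial D$ is the set of all limits of $G(p_k)$ along sequences $p_k\to p$ in $D$.

\begin{definition}\label{def:corners}
A bounded domain $D\subset\C^n$ has $C^\infty$ (respectively, real analytic) \emph{generic corners} if there are real functions $\rho_1,\dots,\rho_m$ of that class on a neighborhood $U$ of $\overline D$ such that
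\begin{itemize}
\item[(i)] $D=\{p\in U:\rho_1(p)<0,\dots,\rho_m(p)<0\}$, and
\item[(ii)] at every $p\in\partial D$ the $(1,0)$-forms $\partial\rho_j(p)$, for those $j$ with $\rho_j(p)=0$, are linearly independent over $\C$.
\end{itemize}
The sets $\partial D\cap\{\rho_j=0\}$ are the \emph{faces} of $D$.
\end{definition}

Consider the following subsets of $\C^*\times\C$:
\begin{align*}
\Omega&:=\Big\{(z,w):\ \big|\log|z|\big|<\tfrac{\pi}{2},\ \ |w|^2<\Re\big(we^{2i\log|z|}\big)\Big\},\\
R&:=\Big\{(z,w):\ \big|\log|z|\big|<\tfrac{\pi}{4},\ \ |w|^2<\cos(2\log|z|)\Big\},\\
\Omega'&:=\Big\{(z,w)\in R:\ \Re\big(we^{i\log|z|}\big)>0\Big\}.
\end{align*}
The first is a truncated worm: its fibers over an annulus are disks of radius $1/2$ which rotate about the boundary point $w=0$. The Reinhardt domain $R$ is strictly pseudoconvex with smooth real analytic boundary. A real analytic Levi flat hypersurface cuts $R$ into two congruent halves, one of which is $\Omega'$.

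\begin{theorem}[Failure of continuous extension for real analytic generic corners]\label{thm:main}
The sets $\Omega$ and $\Omega'$ are bounded pseudoconvex domains with real analytic generic corners, and the following hold.
\begin{itemize}
\item[(a)] For a suitable holomorphic branch of $\log w$ on $\Omega$, the map
\[
f(z,w)=\left(\frac{w^{i/2}}{z},\ w^{1/2}\right)
\]
is a biholomorphism of $\Omega$ onto $\Omega'$.
\item[(b)] If $G:\Omega\to\Omega'$ is any biholomorphism, then the cluster set of $G$ at each point of the closed annulus $\overline\Omega\cap\{w=0\}$ contains the whole closed annulus $\overline{\Omega'}\cap\{w=0\}$. The same holds for $G^{-1}$, with the two annuli exchanged.
\end{itemize}
In particular, neither $G$ nor $G^{-1}$ extends continuously to the closure.
\end{theorem}

The map $f$ extends holomorphically past every boundary point with $w\neq0$. At an interior point of the annulus, however, it does not even have a limit along the inner normal.

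Real analytic generic corners and pseudoconvexity are preserved by products. We may therefore multiply $f$ by the identity of a ball. We may do the same with the involution $(p,q)\mapsto(f^{-1}(q),f(p))$ of $\Omega\times\Omega'$. This gives the following consequence.

\begin{corollary}\label{cor:dim}
For every $n\ge2$ there is a biholomorphism between bounded pseudoconvex domains in $\C^n$ with real analytic generic corners such that neither the map nor its inverse extends continuously to the closure. For $n\ge4$ the map can be chosen to be an automorphism of order two.
\end{corollary}

\subsection{Faces which are strictly pseudoconvex outside an annulus}

Each domain in Theorem \ref{thm:main} has a Levi flat face. The next result shows that these faces are not the cause of the discontinuity. For $b>0$ put
\[
A_b:=\big\{z\in\C^*:\ b\,\big|\log|z|\big|<\pi/2\big\}.
\]

\begin{theorem}[One weakly pseudoconvex annulus suffices]\label{thm:smooth}
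Let $a,b>0$ with $a\ne b$. There are biholomorphic bounded pseudoconvex domains $D,D'\subset\C^2$ with $C^\infty$ generic corners and with the following properties.
\begin{itemize}
\item[(a)] The boundaries of $D$ and $D'$ meet $\{w=0\}$ in $\overline{A_b}\times\{0\}$ and $\overline{A_a}\times\{0\}$, respectively. All faces are strictly pseudoconvex at all points with $w\neq0$.
\item[(b)] No biholomorphism $G:D\to D'$ extends continuously to $\overline D$, and no biholomorphism $D'\to D$ extends continuously to $\overline{D'}$.
\item[(c)] For every biholomorphism $G:D\to D'$,
\[
\frac{\log\delta_{D'}(G(p))}{\log\delta_D(p)}\longrightarrow\frac ba
\]
as $p$ tends to a point of $A_b\times\{0\}$ along the inner normal.
\end{itemize}
\end{theorem}

\begin{remark}[The Hopf lemma]
For smoothly bounded strictly pseudoconvex domains, the Hopf lemma shows that $\delta_{D'}\circ G$ and $\delta_D$ are comparable. This is the first step in the classical proof of continuous extension. By (c), there is no universal exponent $N$ such that $\delta_{D'}\circ G\ge c\,\delta_D^N$ for biholomorphisms of pseudoconvex domains with generic corners in $\C^2$, even if $c>0$ may depend on $G$.
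\end{remark}

\section{Boundary rigidity for truncated worms}\label{sec:model}

In this section we state the general result behind Theorems \ref{thm:main} and \ref{thm:smooth}. For $a,b>0$ the \emph{unbounded worm} is
\[
W_{a,b}:=\big\{(z,w)\in A_b\times\C:\ \Re\big(we^{ia\log|z|}\big)>0\big\}.
\]
It is a bundle of half-planes over $A_b$, so the first coordinate $W_{a,b}\to A_b$ is a homotopy equivalence. It is invariant under the dilations
\[
\Lambda_t(z,w):=(z,tw),\qquad t>0 .
\]
For a local branch of $\log z$, the function $e^{ia\log z}$ is a positive multiple of $e^{ia\log|z|}$. Hence, near each boundary point, $W_{a,b}$ is defined by the negativity of finitely many pluriharmonic functions. In particular it is pseudoconvex.

On $W_{a,b}$ we use the three real functions
\begin{equation}\label{eq:abu}
\alpha:=\Arg\big(we^{ia\log|z|}\big),\qquad \beta:=-b\log|z|,\qquad u:=\frac1a\log|w| ,
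\end{equation}
where $\Arg$ is the principal argument. Both $\alpha$ and $\beta$ take values in $(-\pi/2,\pi/2)$. The formula
\begin{equation}\label{eq:log}
\log w:=au+i\Big(\alpha+\frac ab\,\beta\Big)
\end{equation}
defines a continuous, hence holomorphic, logarithm of $w$ with bounded imaginary part. All powers of $w$ refer to this branch. On $W_{b,a}$ we use the same notation with $a$ and $b$ exchanged. Finally, let $S:=\{\zeta\in\C:|\Im\zeta|<\pi/2\}$.

\begin{lemma}[Exchange of the normal and the tangential direction]\label{lem:swap}
Let $a,b>0$.
\begin{itemize}
\item[(a)] The map
\[
P_{a,b}:S\times S\to W_{a,b},\qquad P_{a,b}(\zeta_1,\zeta_2):=\big(e^{i\zeta_2/b},\ e^{\zeta_1+a\zeta_2/b}\big),
\]
is a universal covering. Its deck group is generated by
\[
\tau(\zeta_1,\zeta_2):=(\zeta_1+2\pi a,\ \zeta_2-2\pi b).
\]
In the local coordinates $\zeta_1,\zeta_2$ we have
\begin{equation}\label{eq:coords}
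\alpha=\Im\zeta_1,\qquad\beta=\Im\zeta_2,\qquad u=\Re\Big(\frac{\zeta_1}a+\frac{\zeta_2}b\Big).
\end{equation}
\item[(b)] The map
\[
f_{a,b}(z,w):=\left(\frac{w^{i/a}}z,\ w^{b/a}\right)
\]
is a biholomorphism of $W_{a,b}$ onto $W_{b,a}$ with inverse $f_{b,a}$. It preserves $u$ and exchanges $\alpha$ and $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
If $(z,w)=P_{a,b}(\zeta_1,\zeta_2)$, then
\[
\log|z|=-\frac{\Im\zeta_2}{b},\qquad we^{ia\log|z|}=e^{\zeta_1}\,e^{a\Re\zeta_2/b}.
\]
Thus $(z,w)\in W_{a,b}$ and \eqref{eq:coords} holds. The map $\zeta_2\mapsto e^{i\zeta_2/b}$ is the universal covering of $A_b$, with deck group generated by the translation by $2\pi b$. For fixed $\zeta_2$, the map $\zeta_1\mapsto w$ is a bijection of $S$ onto the fiber of $W_{a,b}$ over $z$. Since $P_{a,b}\circ\tau=P_{a,b}$, it follows that $P_{a,b}$ is a surjective local biholomorphism whose fibers are the orbits of $\tau$. This proves (a).

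By \eqref{eq:log} and \eqref{eq:coords} we have $\log w=\zeta_1+a\zeta_2/b$. Therefore
\begin{equation}\label{eq:swap}
f_{a,b}\big(P_{a,b}(\zeta_1,\zeta_2)\big)=\big(e^{i\zeta_1/a},\ e^{\zeta_2+b\zeta_1/a}\big)=P_{b,a}(\zeta_2,\zeta_1).
\end{equation}
This identity and its counterpart for $f_{b,a}$ prove (b).
\end{proof}

\begin{definition}\label{def:trunc}
A bounded open set $D\subset W_{a,b}$ is a \emph{truncation} of $W_{a,b}$ if
\begin{itemize}
\item[(i)] $\Lambda_t(D)\subset D$ for $0<t\le1$, and every point of $W_{a,b}$ is mapped into $D$ by some $\Lambda_t$;
\item[(ii)] every holomorphic map from a disk into $W_{a,b}\cap\partial D$ is constant.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:top}
By (i), the open sets $\Lambda_t^{-1}(D)$ increase to $W_{a,b}$ as $t\downarrow0$. So $\Lambda_t$ maps any given compact subset of $W_{a,b}$ into $D$ for all small $t$. Applying this to paths and homotopies, and using the invariance of $D$, we see that $D$ is connected and that the inclusion $D\subset W_{a,b}$ induces an isomorphism of fundamental groups. Moreover, $\partial D\cap\{w=0\}=\overline{A_b}\times\{0\}$.
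\end{remark}

We can now state the rigidity theorem. It assumes no boundary regularity of the map or of the domains.

\begin{theorem}[Boundary rigidity for truncated worms]\label{thm:rigid}
Let $a\neq b$, let $D$ and $D'$ be truncations of $W_{a,b}$ and $W_{b,a}$, and let $G:D\to D'$ be a biholomorphism. Then the following hold.
\begin{itemize}
\item[(a)] The cluster set of $G$ at each point of $\overline{A_b}\times\{0\}$ contains $\overline{A_a}\times\{0\}$.
\item[(b)] For every $q\in W_{a,b}$ the curve $G(\Lambda_tq)$ has no limit as $t\to0$, and
\[
\lim_{t\to0}\frac{\log\delta_{D'}(G(\Lambda_tq))}{\log\delta_D(\Lambda_tq)}=\frac ba .
\]
\end{itemize}
\end{theorem}

The hypotheses are symmetric, so the theorem applies to $G^{-1}$ as well.

\section{Proof of Theorem \ref{thm:rigid}: Scaling along the annulus}\label{sec:proof}

Throughout this section $a\neq b$, and we write $W=W_{a,b}$, $W'=W_{b,a}$ and $f=(f_1,f_2)=f_{a,b}$. We first determine all biholomorphisms of the unbounded worms.

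\begin{lemma}\label{lem:aut}
Every biholomorphism $H:W\to W'$ has the form
\[
H=\big(\eta f_1^{\,\eps},\ c f_2^{\,\eps}\big),\qquad |\eta|=1,\quad c>0,\quad \eps\in\{1,-1\}.
\]
\end{lemma}

\begin{proof}
Suppose that an automorphism $g$ of $S$ satisfies $g(\zeta+s)=g(\zeta)+s'$ for some $s,s'\in\R\setminus\{0\}$. Under $\omega=e^\zeta$ it becomes a M\"obius automorphism $m$ of the right half-plane with $m(e^s\omega)=e^{s'}m(\omega)$. Then $m$ preserves the set $\{0,\infty\}$, so $m(\omega)$ is a positive multiple of $\omega$ or of $1/\omega$. Hence
\begin{equation}\label{eq:strip}
g(\zeta)=\pm\zeta+x\ \text{ with }x\in\R,\qquad s'=\pm s,
\end{equation}
with the same sign in both places.

Now lift $f^{-1}\circ H$ to an automorphism $h$ of $S\times S$. It normalizes the infinite cyclic deck group, so $h\circ\tau=\tau^\eps\circ h$ with $\eps=\pm1$. By the classical description of the automorphisms of the bidisk, $h(\zeta_1,\zeta_2)$ equals either $(g_1(\zeta_1),g_2(\zeta_2))$ or $(g_1(\zeta_2),g_2(\zeta_1))$, where $g_1,g_2$ are automorphisms of $S$. In the second case $g_1(\zeta-2\pi b)=g_1(\zeta)+2\pi\eps a$, which contradicts \eqref{eq:strip} because $a\ne b$. In the first case \eqref{eq:strip} gives
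\[
h(\zeta_1,\zeta_2)=(\eps\zeta_1+x_1,\ \eps\zeta_2+x_2),\qquad x_1,x_2\in\R .
\]
The lemma follows from \eqref{eq:swap}.
\end{proof}

The main step is to show that rescalings of $G$ do not degenerate. Winding numbers provide the necessary control.

\begin{lemma}[Scaling lemma]\label{lem:scale}
Let $G=(G_1,G_2):D\to D'$ be as in Theorem \ref{thm:rigid}, let $q\in W$, and let $t_k>0$ tend to $0$. For large $k$ put
\[
s_k:=|G_2(\Lambda_{t_k}q)|,\qquad H_k:=\Lambda_{s_k}^{-1}\circ G\circ\Lambda_{t_k}.
\]
Then, along a subsequence, $s_k\to0$ and $H_k$ converges locally uniformly on $W$ to a biholomorphism $H:W\to W'$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:top}, $H_k$ is defined on any given compact subset of $W$ for large $k$. We proceed in three steps and pass to subsequences without changing notation.

\smallskip
(i) \emph{There is a nonconstant limit map $H:W\to W'$.} Let $\varphi_k$ be the first component of $G\circ\Lambda_{t_k}$, and let $\phi_k$ be the first component of $f^{-1}\circ G\circ\Lambda_{t_k}$. These functions take values in $A_a$ and $A_b$, respectively. By Montel's theorem we may assume that they converge locally uniformly to holomorphic functions $\varphi:W\to\overline{A_a}$ and $\phi:W\to\overline{A_b}$.

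Fix a loop $\gamma$ which generates the fundamental group of $W$. By Remark \ref{rem:top}, for large $k$ the loop $G\circ\Lambda_{t_k}\circ\gamma$ generates the fundamental group of $W'$, and so its image under $f^{-1}$ generates that of $W$. Thus $\varphi_k\circ\gamma$ and $\phi_k\circ\gamma$ have winding number $\pm1$ about $0$. The same is then true of $\varphi\circ\gamma$ and $\phi\circ\gamma$. So $\varphi$ and $\phi$ are nonconstant, hence open, and
\begin{equation}\label{eq:open}
\varphi(W)\subset A_a,\qquad\phi(W)\subset A_b .
\end{equation}

Let $\ell_k$ be the composition of $H_k$ with the branch of $\log w$ on $W'$. Then $H_k=(\varphi_k,e^{\ell_k})$. The imaginary parts of the $\ell_k$ are uniformly bounded and $\Re\ell_k(q)=0$. We may therefore assume that $\ell_k$ converges locally uniformly to a holomorphic function $\ell$ on $W$. Put $H:=(\varphi,e^\ell)$.

The function $\alpha$ on $W'$ is invariant under dilations, and it equals $\beta\circ f^{-1}$ by Lemma \ref{lem:swap}. Hence
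\[
\Im\ell_k+b\log|\varphi_k|=\alpha\circ H_k=-b\log|\phi_k| .
\]
Letting $k\to\infty$ and using \eqref{eq:open}, we get $\big|\Im\ell+b\log|\varphi|\big|<\pi/2$. Together with $\varphi(W)\subset A_a$, this shows that $H(W)\subset W'$.

\smallskip
(ii) \emph{The numbers $s_k$ tend to $0$.} Since $D'$ is bounded, we may assume $s_k\to s\in[0,\infty)$. Suppose $s>0$. Then $G\circ\Lambda_{t_k}$ converges to the nonconstant holomorphic map $\Lambda_s\circ H:W\to W'$. For each $p\in W$ the points $\Lambda_{t_k}p$ leave every compact subset of $D$, so their images leave every compact subset of $D'$. Thus $\Lambda_s\circ H$ takes its values in $W'\cap\partial D'$. This contradicts Definition \ref{def:trunc} (ii).

\smallskip
(iii) \emph{The map $H$ is biholomorphic.} By (ii) we may apply (i) to $G^{-1}$, the sequence $(s_k)$ and the point $H(q)$. We obtain numbers $r_k>0$ such that
\[
K_k:=\Lambda_{r_k}^{-1}\circ G^{-1}\circ\Lambda_{s_k}
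\]
converges locally uniformly to a holomorphic map $K:W'\to W$. Then $\Lambda_{t_k/r_k}(q)=K_k(H_k(q))$ converges to $K(H(q))\in W$. The second coordinate does not vanish on $W$, so $t_k/r_k$ tends to some $\lambda\in(0,\infty)$. Consequently $H_k^{-1}=\Lambda_{r_k/t_k}\circ K_k$ converges locally uniformly to $\Lambda_\lambda^{-1}\circ K:W'\to W$. Passing to the limit in $H_k^{-1}\circ H_k=\mathrm{id}$ and $H_k\circ H_k^{-1}=\mathrm{id}$ shows that this map is inverse to $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:aut}, every limit map in Lemma \ref{lem:scale} has the form $(\eta f_1^{\,\eps},cf_2^{\,\eps})$. The sign $\eps$ does not depend on the sequence. Indeed, with $\gamma$ as above, the winding number of $G_1\circ\Lambda_t\circ\gamma$ is the same for all small $t$, and it equals $\eps$ times the winding number of $f_1\circ\gamma$, which is $\pm1$.

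Fix $q\in W$. We have $f_1\circ\Lambda_\lambda=\lambda^{i/a}f_1$ and $f_2\circ\Lambda_\lambda=\lambda^{b/a}f_2$. Since Lemma \ref{lem:scale} applies to every sequence $t_k\to0$, we conclude that
\begin{equation}\label{eq:ratio}
\lim_{t\to0}\frac{G_1(\Lambda_{\lambda t}q)}{G_1(\Lambda_tq)}=\lambda^{i\eps/a},\qquad
\lim_{t\to0}\frac{G_2(\Lambda_{\lambda t}q)}{G_2(\Lambda_tq)}=\lambda^{\eps b/a},
\end{equation}
locally uniformly in $\lambda\in(0,\infty)$. If $\eps=-1$, the second limit with $\lambda=1/2$ gives $|G_2(\Lambda_{2^{-k}}q)|\to\infty$, although $D'$ is bounded. Hence $\eps=1$.

\smallskip
(a) Choose $t_k\to0$ such that $s_k\to0$ and $H_k\to(\eta f_1,cf_2)$. Let $z_0\in A_b$ and $z_1\in A_a$. By \eqref{eq:swap}, the function $f_1$ maps the fiber of $W$ over $z_0$ onto $\{e^{i\zeta_1/a}:\zeta_1\in S\}=A_a$. So there is a point $(z_0,w_0)\in W$ with $\eta f_1(z_0,w_0)=z_1$, and
\[
G(z_0,t_kw_0)=\Lambda_{s_k}\big(H_k(z_0,w_0)\big)\longrightarrow(z_1,0).
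\]
Thus the closure of the graph of $G$ contains $(A_b\times\{0\})\times(A_a\times\{0\})$. It then contains the closure of this set as well, which is (a).

\smallskip
(b) For $\lambda=e^{\pi a}$ the first limit in \eqref{eq:ratio} is $-1$. Since $|G_1|$ is bounded away from $0$, the function $G_1(\Lambda_tq)$ has no limit as $t\to0$.

Put $s(t):=|G_2(\Lambda_tq)|$. By \eqref{eq:ratio}, $\log s(\lambda t)-\log s(t)\to(b/a)\log\lambda$ uniformly for $1/2\le\lambda\le1$. Summing over dyadic intervals gives
\begin{equation}\label{eq:exp}
\lim_{t\to0}\frac{\log s(t)}{\log t}=\frac ba .
\end{equation}
Next, for each compact set $L\subset W$ there is $C>1$ such that
\begin{equation}\label{eq:dist}
t/C\le\delta_D(\Lambda_tp)\le Ct\qquad\text{for all }p\in L\text{ and all small }t.
\end{equation}
The upper bound holds because $A_b\times\{0\}\subset\partial D$. For the lower bound, choose $r>0$ such that the closed $r$-neighborhood of $L$ lies in $W$. For small $t$ its image under $\Lambda_t$ lies in $D$ and contains the ball of radius $rt$ about $\Lambda_tp$. The same estimate holds for $D'$. By Lemma \ref{lem:scale}, the points $\Lambda_{s(t)}^{-1}(G(\Lambda_tq))$ stay in a compact subset of $W'$ as $t\to0$. Hence $\delta_{D'}(G(\Lambda_tq))$ is comparable to $s(t)$, and (b) follows from \eqref{eq:exp} and \eqref{eq:dist}.
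\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:smooth}: Truncations with generic corners}\label{sec:corners}

It remains to find truncations which correspond under $f_{a,b}$ and have generic corners on both sides. We use the following observation.

\begin{lemma}\label{lem:trunc}
Let $\psi:\R\to(0,\infty)$ be a smooth bijection with $\psi'>0$ and $\psi''>0$, and let $\mu,\nu>0$. Then
\[
\sigma_1:=\psi(u)-\mu\cos\alpha,\qquad\sigma_2:=\psi(u)-\nu\cos\beta
\]
are strictly plurisubharmonic on $W_{a,b}$. Each of the three subsets $\{\sigma_1<0\}$, $\{\sigma_2<0\}$ and $\{\sigma_1<0,\ \sigma_2<0\}$ of $W_{a,b}$ is a pseudoconvex truncation of $W_{a,b}$.
\end{lemma}

\begin{proof}
By \eqref{eq:coords}, $u$ and $\alpha$ are the real parts of the local holomorphic coordinates $\zeta_1/a+\zeta_2/b$ and $-i\zeta_1$. In these coordinates the complex Hessian of $\sigma_1$ is diagonal, with the positive entries $\psi''(u)/4$ and $(\mu\cos\alpha)/4$. The same argument applies to $\sigma_2$.

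The three sets are pseudoconvex, being sublevel sets of plurisubharmonic functions on a pseudoconvex domain. They are bounded because $\psi(u)\to\infty$ as $u\to\infty$. The dilation $\Lambda_t$ preserves $\alpha$ and $\beta$ and adds $a^{-1}\log t$ to $u$. Since $\psi$ is increasing and tends to $0$ at $-\infty$, Definition \ref{def:trunc} (i) holds.

Finally, a holomorphic map from a disk into $\{\sigma_1=0\}\cup\{\sigma_2=0\}$ sends some nonempty open set into one of these two zero sets. By strict plurisubharmonicity its derivative vanishes there, so the map is constant. This gives Definition \ref{def:trunc} (ii).
\end{proof}

In the computations below $x:=\log|z|$. Then $\partial x=dz/(2z)$, so $dw$ and $\partial x$ form a basis of the $(1,0)$-forms on $\C^*\times\C$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) \emph{The maps.} On $W_{2,1}$ we have $|w|=e^{2u}$ and $\Re(we^{2ix})=|w|\cos\alpha$. On $W_{1,2}$ we have $|w|=e^u$ and $\beta=-2x$. Therefore
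\[
\Omega=\{e^{2u}<\cos\alpha\}\subset W_{2,1},\qquad
\Omega'=\{e^{2u}<\cos\beta\}\subset W_{1,2}.
\]
By Lemma \ref{lem:trunc} both sets are pseudoconvex truncations, and in particular bounded domains. By Lemma \ref{lem:swap} the map $f=f_{2,1}$ sends $\Omega$ onto $\Omega'$, which is (a). Part (b) is Theorem \ref{thm:rigid} (a), applied to $G$ and to $G^{-1}$.

\smallskip
(ii) \emph{The corners of $\Omega$.} On $\C^*\times\C$ we use the real analytic functions
\[
\rho_1:=|w|^2-\Re(we^{2ix})=\Big|w-\tfrac12e^{-2ix}\Big|^2-\tfrac14,\qquad
\rho_2:=x^2-\tfrac{\pi^2}{4}.
\]
On $\{\rho_1=0\}$ the coefficient of $dw$ in $\partial\rho_1$ has modulus $1/2$. On $\{\rho_2=0\}$ we have $\partial\rho_2=\pm\pi\,\partial x$. So Definition \ref{def:corners} (ii) holds.

\smallskip
(iii) \emph{The corners of $\Omega'$.} In the neighborhood $\{|x|<\pi/2\}$ of its closure, $\Omega'$ is defined by the real analytic functions
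\[
\rho_1':=|w|^2-\cos2x,\qquad\rho_2':=-\Re(we^{ix}).
\]
We compute
\[
\partial\rho_1'=\overline w\,dw+2\sin(2x)\,\partial x,\qquad
\partial\rho_2'=-\tfrac12e^{ix}\,dw+\Im(we^{ix})\,\partial x .
\]
The second form never vanishes. The first does not vanish on $\{\rho_1'=0\}$, because there $w=0$ implies $\sin2x=\pm1$. At a common zero of $\rho_1'$ and $\rho_2'$ we have $we^{ix}=iy$ with $y\in\R$ and $y^2=\cos2x$. There $\overline w=-iye^{ix}$, and the determinant of the two forms is
\[
\overline w\,y+e^{ix}\sin2x=e^{ix}(\sin2x-i\cos2x)\neq0 .
\]
So $\Omega'$ has real analytic generic corners.
\end{proof}

We also record why $R=\{\rho_1'<0\}$ is strictly pseudoconvex. The complex Hessian of $\rho_1'$ is $|dw|^2+4\cos(2x)|\partial x|^2$. It is positive definite at the points of $\partial R$ with $w\ne0$. At the remaining points it is positive on the complex tangent line, which is the kernel of $\partial x$.

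\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\psi(u):=\exp(u-e^{-u})$. Then
\[
\psi'=(1+e^{-u})\psi>0,\qquad\psi''=(1+e^{-u}+e^{-2u})\psi>0,
\]
so Lemma \ref{lem:trunc} applies. For positive numbers $\mu\ne\nu$ put
\[
D(a,b,\mu,\nu):=\{\psi(u)<\mu\cos\alpha,\ \ \psi(u)<\nu\cos\beta\}\subset W_{a,b}.
\]
We take $D:=D(a,b,1,2)$ and $D':=D(b,a,2,1)$. They are pseudoconvex truncations, and $f_{a,b}(D)=D'$ by Lemma \ref{lem:swap}.

\smallskip
(i) \emph{Defining functions.} We show that every $D(a,b,\mu,\nu)$ with $\mu\neq\nu$ has $C^\infty$ generic corners. Let
\[
\chi(w):=|w|^{1/a}\exp\big(-|w|^{-1/a}\big)\quad(w\neq0),\qquad\chi(0):=0 .
\]
Then $\chi(w)=\psi(u)$ on $W_{a,b}$. Both $\chi(w)$ and $|w|\chi(w)$ are of class $C^\infty$ on $\C$ and vanish to infinite order at $0$. In $\{b|x|<\pi\}$ our domain is defined by the smooth functions
\[
\rho_1:=|w|\chi(w)-\mu\Re(we^{iax}),\qquad\rho_2:=\chi(w)-\nu\cos(bx).
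\]

\smallskip
(ii) \emph{Boundary points with $w=0$.} At such a point $\partial\rho_1=-\frac\mu2e^{iax}\,dw$. If also $\rho_2=0$, then $bx=\pm\pi/2$ and $\partial\rho_2=\pm\nu b\,\partial x$. So Definition \ref{def:corners} (ii) holds there.

\smallskip
(iii) \emph{Boundary points with $w\ne0$.} Here $\chi(w)>0$, so the inequalities $\rho_1\le0$ and $\rho_2\le0$ place the point in $W_{a,b}$. On $W_{a,b}$ we have $\rho_1=|w|\sigma_1$ and $\rho_2=\sigma_2$, so we may work with $\sigma_1$ and $\sigma_2$. By \eqref{eq:coords},
\begin{align*}
2\,\partial\sigma_1&=\Big(\frac{\psi'(u)}a-i\mu\sin\alpha\Big)d\zeta_1+\frac{\psi'(u)}b\,d\zeta_2,\\
2\,\partial\sigma_2&=\frac{\psi'(u)}a\,d\zeta_1+\Big(\frac{\psi'(u)}b-i\nu\sin\beta\Big)d\zeta_2 .
\end{align*}
Neither form vanishes, and their determinant is
\[
-\mu\nu\sin\alpha\sin\beta-i\psi'(u)\Big(\frac{\mu\sin\alpha}b+\frac{\nu\sin\beta}a\Big).
\]
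If this is zero, the real part shows that one of the two sines vanishes, and the imaginary part then shows that the other does too. So $\alpha=\beta=0$. At a common zero of $\sigma_1$ and $\sigma_2$ this would give $\mu=\psi(u)=\nu$, which is excluded. Hence the corners are generic.

\smallskip
(iv) \emph{Conclusion.} At points with $w\neq0$ the faces have the strictly plurisubharmonic defining functions $\sigma_1$ and $\sigma_2$. With Remark \ref{rem:top}, this proves (a). Part (b) follows from Theorem \ref{thm:rigid} (a). By (ii), the inner normal to $\partial D$ at $(z,0)$, $z\in A_b$, is the ray $t\mapsto\Lambda_t(z,e^{-ia\log|z|})$. So (c) follows from Theorem \ref{thm:rigid} (b).
\end{proof}

We end with the symmetric case $a=b$, where the exchange map is an automorphism.

\begin{example}[A discontinuous involution in $\C^2$]
By Lemma \ref{lem:swap}, the map $f_{1,1}(z,w)=(w^i/z,w)$ is an involution of the bounded pseudoconvex domain $W_{1,1}\cap\{|w|<1\}$. It has no limit along any ray $\Lambda_tq$ as $t\to0$, since its first component is multiplied by $t^i$. The domain is defined by the three real analytic functions $-\Re(we^{ix})$, $x^2-\pi^2/4$ and $|w|^2-1$. All three vanish along four circles in the boundary, and there the corners are not generic.
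\end{example}

\begin{openproblem}
Is there a bounded pseudoconvex domain with generic corners in $\C^2$ or $\C^3$ which has an automorphism without continuous extension to the closure? By Corollary \ref{cor:dim}, such domains exist in $\C^n$ for all $n\ge4$.
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{BR} M. S. Baouendi and L. P. Rothschild, \emph{Germs of CR maps between real analytic hypersurfaces}, Invent. Math. \textbf{93} (1988), 481--500.

\bibitem{Bar86} D. E. Barrett, \emph{Biholomorphic domains with inequivalent boundaries}, Invent. Math. \textbf{85} (1986), 373--377.

\bibitem{Bar92} D. E. Barrett, \emph{Behavior of the Bergman projection on the Diederich--Forn\ae ss worm}, Acta Math. \textbf{168} (1992), 1--10.

\bibitem{BL} S. Bell and E. Ligocka, \emph{A simplification and extension of Fefferman's theorem on biholomorphic mappings}, Invent. Math. \textbf{57} (1980), 283--289.

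\bibitem{CV} D. Chakrabarti and K. Verma, \emph{Condition R and holomorphic mappings of domains with generic corners}, Illinois J. Math. \textbf{57} (2013), 1035--1055.

\bibitem{DF77} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

\bibitem{DF88} K. Diederich and J. E. Forn\ae ss, \emph{Proper holomorphic mappings between real-analytic pseudoconvex domains in $\C^n$}, Math. Ann. \textbf{282} (1988), 681--700.

\bibitem{DP} K. Diederich and S. Pinchuk, \emph{Proper holomorphic maps in dimension 2 extend}, Indiana Univ. Math. J. \textbf{44} (1995), 1089--1126.

\bibitem{Edi} A. Edigarian, \emph{On the extension of proper holomorphic mappings between domains with real-analytic boundaries}, arXiv:2612.38749.

\bibitem{Fef} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. \textbf{26} (1974), 1--65.

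\bibitem{For} F. Forstneri\v c, \emph{A reflection principle on strongly pseudoconvex domains with generic corners}, Math. Z. \textbf{213} (1993), 49--64.

\bibitem{Fri} B. L. Fridman, \emph{One example of the boundary behaviour of biholomorphic transformations}, Proc. Amer. Math. Soc. \textbf{89} (1983), 226--228.

\bibitem{Kis} C. O. Kiselman, \emph{A study of the Bergman projection in certain Hartogs domains}, Proc. Sympos. Pure Math. \textbf{52}, Part 3, Amer. Math. Soc., 1991, 219--231.

\bibitem{Ran} R. M. Range, \emph{On the topological extension to the boundary of biholomorphic maps in $\C^n$}, Trans. Amer. Math. Soc. \textbf{216} (1976), 203--216.

\bibitem{Web} S. M. Webster, \emph{Holomorphic mappings of domains with generic corners}, Proc. Amer. Math. Soc. \textbf{86} (1982), 236--240.

\end{thebibliography}

\end{document}
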